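\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\Large\bf Graviton-photon mixing.\\ Exact solution in a self-gravitating solenoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I solve the problem of graviton-photon mixing for a solenoid that, together with its current, is an exact solution of general relativity. The scattering matrix is found for both polarizations, all partial waves and oblique incidence, with no expansion in the field strength or in the wavelength. For axisymmetric waves it is a closed expression in Bessel functions. I also find an elementary formula for the converted flux inside the field, a sharp bound on the mixing angle, and frequencies at which a tuned solenoid converts a gravitational partial wave with probability exactly one.
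\end{abstract}

\section{Introduction}

A gravitational wave (GW) that crosses a magnetic field is partly converted into an electromagnetic wave \cite{Gert}. This effect is one of the few ways to search for GWs of very high frequency. It is usually calculated in flat spacetime with the slowly varying envelope approximation \cite{RS}. Ejlli \cite{Ejlli} removed that approximation and solved the second order equations in a constant transverse field $\bar B$.

Those equations are themselves a truncation. With $\kappa^2=16\pi G_N$, they keep the coupling of order $\kappa\bar B$ and omit the curvature of order $\kappa^2\bar B^2$ produced by the field. This curvature is important on the very length scale on which conversion becomes large. Ref.~\cite{Ejlli} also imposes the TT gauge in the action, and leaves open whether this changes the dynamics. Hwang and Noh \cite{HN} found a tachyonic term of order $\kappa^2\bar B^2$ and noted that its effect cannot be settled on a flat background. Tomomatsu, Suyama and Gondolo \cite{TSG} included the curvature to order $\bar B^2$ in geometric optics, leaving free a parameter that depends on the boundary of the field. Scattering at finite wavelength by bounded fields has been calculated at first order in the coupling \cite{DGL,Bhatt}.

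Results to all orders exist in other settings. For charged black holes the equations decouple \cite{Moncrief,Chandra,KI}, and the conversion cross sections have been computed numerically \cite{OD}. Cylindrical perturbations of the unbounded magnetic universe of Bonnor and Melvin \cite{BM} were studied in Refs.~\cite{MT,BH}, and axisymmetric solutions in it follow from vacuum ones by the Harrison transformation \cite{Harrison}. Nonlinear cylindrical conversion without an external field is treated in Ref.~\cite{Mishima}. To my knowledge, the conversion by a magnet has not been solved with the gravity of the field and the response of its source included.

In this work I give such a solution. The only expansion is in the amplitude of the wave. The magnet is an infinite solenoid with a locally flat exterior, so incoming and outgoing gravitons and photons are defined without ambiguity. In Sec.~\ref{s2} I construct it and derive the equations of motion. In Sec.~\ref{s3} I solve them and obtain the main result, the scattering matrix \eqref{S} and the probability \eqref{P}. In Sec.~\ref{s4} I derive its consequences, and in Sec.~\ref{s5} I conclude. I use the signature $(-,+,+,+)$ and Gaussian units with $G_N=c=1$. The field $B$ on the axis is then an inverse length, equal to $\kappa\bar B/2$ in the units of Ref.~\cite{Ejlli}. I set $B=1$ except where it is displayed.

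\section{Formulation of the problem}\label{s2}

We take the winding to be a thin superconducting wall $\Sigma$, with the usual phase action for such defects \cite{Witten}:
\begin{equation}\label{action}
\mathcal S=\frac1{16\pi}\int\!\sqrt{-g}\,(\mathcal R-F_{\mu\nu}F^{\mu\nu})-\frac1{8\pi}\int_\Sigma\!\sqrt{-\gamma}\,(\tau+\lambda w_aw^a),\qquad w_a=\partial_a\chi-A_a .
\end{equation}
Here $\gamma_{ab}$ is the induced metric and $\tau,\lambda$ are positive constants, so the wall obeys the dominant energy condition. It is nearly transparent at wave numbers much larger than $\lambda$, and it becomes a perfect conductor as $\lambda\to\infty$. The Einstein--Maxwell equations hold off the wall. On the wall $\gamma_{ab}$ and $A_a$ are continuous, and \cite{Israel}
\begin{equation}\label{israel}
[\mathcal K_{ab}]=-2\lambda w_aw_b-\tfrac12(\tau-\lambda w^2)\gamma_{ab},\qquad [N^\mu F_{\mu a}]=-\lambda w_a .
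\end{equation}
Here $N^\mu$ is the outward normal, $\mathcal K_{ab}$ is the extrinsic curvature, and $[\,\cdot\,]$ means outside minus inside. The equations of motion of the wall and of $\chi$ follow from \eqref{israel} and the bulk constraints.

The background has the form
\begin{equation}\label{bg}
ds^2=R^2(-dt^2+dz^2)+g_{AB}dx^Adx^B,\qquad g_{AB}dx^Adx^B=dl^2+Y^2d\phi^2,\qquad F_{AB}=b\,\epsilon_{AB}.
\end{equation}
A prime denotes $d/dl$, and $\nabla$, $\Delta$ refer to $g_{AB}$. We write $u=R'/R$, $v=Y'/Y$ and $Q=R^2b$. Inside the wall, $\rho<\rho_0$, we use the Bonnor--Melvin solution, which is the relativistic form of a constant field:
\begin{equation}
R=r\equiv1+x,\quad x=\frac{\rho^2}4,\quad dl=r\,d\rho,\quad Y=\frac\rho r,\quad Q=1,\quad u=\frac{\sqrt x}{r^2},\quad v=\frac{1-x}{2\sqrt x\,r^2}.
\end{equation}
With $f=(r-1)/r^2$ and $\partial_*\equiv\nabla^Ar\,\nabla_A=f\partial_r$, it satisfies
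\begin{equation}
|\nabla r|^2=f,\qquad \nabla_A\nabla_Br=\tfrac12f_r\,g_{AB},\qquad u'=u(v-u).
\end{equation}
The mixing angle accumulated along a radius is
\begin{equation}
\theta(\rho)=\int_0^{l} b\,dl=2\arctan(B\rho/2),\qquad \sin\theta=B\rho/r .
\end{equation}

Outside we take a flat cone: $R=r_0$, $Q=0$ and $Y=\sigma\ell$, where $\ell=l-\text{const}$. The subscript $0$ marks interior values at the wall, and $e$ marks exterior ones. For $w_a$ along $\phi$, conditions \eqref{israel} give
\begin{equation}\label{equil}
\lambda w=b_0,\qquad \tau=2u_0+\frac{b_0^2}\lambda,\qquad v_e=\frac1{\ell_0}=v_0-u_0-\frac{2b_0^2}{\lambda},\qquad \sigma=Y_0v_e .
\end{equation}
The exterior extends to infinity when $v_e>0$, that is, when
\begin{equation}\label{range}
x_0<\frac13\quad\left(\text{equivalently }\theta_0<\frac\pi3\right),\qquad \lambda>\frac{4\sqrt{x_0}}{r_0^2(1-3x_0)} .
\end{equation}
Every pair $(\rho_0,\lambda)$ in this range defines an exact solenoid.

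Consider now waves proportional to $e^{-i\omega t+ikz+im\phi}$ with $\mu^2\equiv\omega^2-k^2>0$. This covers every direction of incidence that is not parallel to the axis. The whole background is invariant under boosts along $z$, so we may set $k=0$ and $\omega=\mu$. Outside, the proper transverse wave number is $p=\mu/r_0$. The waves split into two polarizations, odd and even under $z\to-z$.

\paragraph{Odd polarization.} We remove $\delta g_{tz}$ by a gauge transformation. The perturbation then consists of $dz\to dz+C_Adx^A$ in \eqref{bg} and $\delta A=a\,dz$. The wall is not displaced. With $\Omega=\epsilon^{AB}\nabla_AC_B$, the Kaluza--Klein reduction of \eqref{action} along $z$ gives
\begin{equation}
16\pi\mathcal S_2=\int\! dt\,dz\,Y dl\,d\phi\left\{\frac{R^2}2|\partial_tC|^2-\frac{R^4}2\Omega^2+\frac{2(\partial_ta)^2}{R^2}-2|\nabla a|^2-4Qa\Omega-2\lambda a^2\delta(l-l_0)\right\}.
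\end{equation}
The term $-4Qa\Omega$ results from an integration by parts. Its boundary term cancels the wall term proportional to $a\,w^AC_A$, because $\lambda w=b_0$. The equation of the removed component is the divergence of the equation for $C_A$, so nothing has been lost. We define the graviton amplitude $q$ by $2\mu Rq=R^4\Omega+4Qa$. The equations of motion are
\begin{equation}\label{odd0}
C^B=-\frac{2\epsilon^{AB}\nabla_A(Rq)}{\mu R^2},\qquad \Delta a+\frac{\mu^2}{R^2}a=Q\Omega+\lambda a\,\delta(l-l_0).
\end{equation}
Taking the curl of the first, we find inside the solenoid
\begin{equation}\label{odd}
\mathcal L\begin{pmatrix}a\\q\end{pmatrix}=\frac Mr\begin{pmatrix}a\\q\end{pmatrix},\qquad \mathcal L=r^2\Delta+\mu^2+\frac4{r^2},\qquad M=\begin{pmatrix}0&2\mu\\2\mu&3\end{pmatrix}.
\end{equation}
Outside, $a$ and $q$ are annihilated by $\Delta+p^2$. At the wall $a$, $Rq$ and $(Rq)'$ are continuous, so that
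\begin{equation}\label{oddj}
a_e=a,\qquad q_e=q,\qquad a_e'=a'+\lambda a,\qquad q_e'=q'+u_0q .
\end{equation}

\paragraph{Even polarization.} On each side of the wall we remove $\delta g_{tt}+\delta g_{zz}$, $\delta g_{tA}$ and $\delta A_t$. Since $\mu\ne0$, this can be done without solving any differential equation in $x^A$. What remains is $R^2\to R^2(1+K)$, $\delta g_{AB}=h_{AB}$ and $\delta A_A$. Define $\alpha$ by $\delta(R^2b)=\mu^2\alpha$. The Maxwell equations are then $\delta A_A=\epsilon_{AB}\nabla^B\alpha$. The $tt+zz$ Einstein equation gives $h^A{}_A=0$. The definition of $\alpha$, followed by the $tA$, $zz$ and trace-free $AB$ components of the Einstein equations in Ricci form, gives
\begin{align}
&R^2\Delta\alpha+\mu^2\alpha=QK,\label{ea}\\
&D_A\equiv\nabla^Bh_{AB}=\nabla_AK-4b\nabla_A\alpha,\label{eb}\\
&\nabla^A\!\left(\tfrac12\nabla_A(R^2K)-Rh_{AB}\nabla^BR\right)+\tfrac12\mu^2K=b\,(2\mu^2\alpha-QK),\label{ec}\\
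&\left[\nabla_A\nabla_B(RK)-2\,\delta\Gamma^C_{AB}\nabla_CR\right]^{\tf}+\left(\frac{\mu^2}{2R}-\Delta R\right)h_{AB}=0 .\label{ed}
\end{align}
Here $\tf$ denotes the symmetric trace-free part. The trace of the $AB$ equation follows from the $t$ component of the Bianchi identity. Outside, these equations say that $\alpha$ and $K$ are annihilated by $\Delta+p^2$ and that $h_{AB}=-2p^{-2}[\nabla_A\nabla_BK]^{\tf}$. With $H=h_{ll}$ and $\nu=m/Y_0$, this gives at the wall
\begin{equation}\label{He}
H_e=K_e+\frac2{p^2}\left(v_eK_e'-\nu^2K_e\right).
\end{equation}

In this polarization the wall moves outward by a proper distance $\eta$, and
\[
\delta\mathcal K^z{}_z=\tfrac12(K'-uH)+u'\eta,\qquad \delta\mathcal K^t{}_t=\delta\mathcal K^z{}_z-p^2\eta .
\]
The difference of the $tt$ and $zz$ junction conditions shows that $\eta$ is the same on both sides. Continuity of $\gamma_{zz}$, $\gamma_{\phi\phi}$ and $A_\phi$ requires
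\[
[K+2u\eta]=0,\qquad [H-2v\eta]=0,\qquad [\alpha'-b\eta]=0 .
\]
Let $W$ be the perturbation of the magnitude $w$. The $t$ and $\phi$ Maxwell conditions and the $zz$ condition in \eqref{israel} are
\[
\lambda\,\delta\chi=i\nu[\alpha],\qquad \lambda W=-p^2[\alpha]-b_0K_e,\qquad [K'-uH+2u'\eta]=2b_0W .
\]
The definition of $w_a$ gives $W=i\nu\,\delta\chi+\alpha_e'+\frac12w(H-2v_0\eta)$. Eliminating $\delta\chi$ and $W$, we obtain
\begin{equation}\label{evenj}
\begin{aligned}
K_e&=K+2u_0\eta,\qquad\qquad \alpha_e'=\alpha'-b_0\eta,\\
(p^2-\nu^2)(\alpha_e-\alpha)&=-\lambda\alpha_e'-b_0K_e-\tfrac12b_0(H-2v_0\eta),\\
K_e'&=K'-u_0H+2u_0(v_0-u_0)\eta-\frac{2b_0}\lambda\left\{p^2(\alpha_e-\alpha)+b_0K_e\right\},\\
H_e-2v_e\eta&=H-2v_0\eta .
\end{aligned}
\end{equation}
The first three lines give the exterior data in terms of the interior data and $\eta$. With \eqref{He}, the last line is one linear equation for $\eta$.

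The other two Israel conditions add nothing. To see this, let $E_{ab}$ be the residual of the first condition in \eqref{israel}, written for $\mathcal K_{ab}-\gamma_{ab}\mathcal K$. It is divergence-free on the wall, by the Codazzi equation and the Maxwell junction conditions. The conditions already imposed give $E_{\phi\phi}=0$ and $E^t{}_t=E^z{}_z$. Since $\mu\neq0$, the $\phi$ component of the divergence then gives $E_{t\phi}=0$, and the $t$ component gives $E_{tt}=0$.

\section{Exact solution of the equations of motion}\label{s3}

The interior equations decouple as they do for charged black holes \cite{Moncrief,KI}. This is expected, because the Bonnor--Melvin metric is an analytic continuation of the planar Reissner--Nordstr\"om metric. We derive the decoupling directly, since the matching needs the metric itself.

The matrix $M$ is constant. Its eigenvectors are $(2\mu,n_\pm)$, with eigenvalues
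\begin{equation}
n_\pm=\tfrac12\left(3\pm\sqrt{9+16\mu^2}\right).
\end{equation}
For either root $n$ we write $\bar n=3-n$ for the other, so that $n\bar n=-4\mu^2$. The regular odd solutions are
\begin{equation}\label{master}
(a,q)=(2\mu,n_\pm)\,\Phi_\pm,\qquad \mathcal L\Phi_\pm=\frac{n_\pm}r\,\Phi_\pm .
\end{equation}
In terms of $E=r\Phi$ and $s=|m|/2$, the last equation reads
\[
x^2rE_{xx}+x(1-3x)E_x+\left\{x(\mu^2r+\bar n)-s^2r^5\right\}E=0 .
\]
Its regular solution gives
\begin{equation}\label{series}
\begin{gathered}
\Phi=\frac{x^s}{r}\sum_{j\ge0}c_jx^j,\qquad c_0=1,\qquad c_{j<0}=0,\\
j(j+2s)c_j=-\left\{(j+s-1)(j+s-5)+\mu^2+\bar n\right\}c_{j-1}-\mu^2c_{j-2}+s^2\sum_{i=1}^5\binom5ic_{j-i}.
\end{gathered}
\end{equation}
The nearest other singular point is $x=-1$. By \eqref{range}, the series therefore converges throughout every solenoid.

For $m=0$ the series can be summed. Let $Z_0,Z_1$ be cylinder functions of the same kind with argument $\mu\rho$, and define
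\begin{equation}\label{bessel}
\mathcal A=(2-r)Z_0-\frac{(4-r)\rho}{2\mu r}Z_1,\qquad \mathcal G=\frac{\rho^2}{\mu r}Z_0+\left(1-\frac2{\mu^2r}\right)\rho Z_1 .
\end{equation}
The Bessel recurrences give
\begin{equation}\label{dbessel}
\begin{aligned}
\partial_\rho\mathcal A&=-\frac{2\rho}rZ_0-\mu\left(2-r-\frac{\rho^2}{\mu^2r^2}\right)Z_1,\\
\partial_\rho\mathcal G&=\mu\rho\left(1-\frac{\rho^2}{2\mu^2r^2}\right)Z_0-\frac{\rho^2}r\left(1-\frac1{\mu^2r}\right)Z_1 .
\end{aligned}
\end{equation}
One more differentiation, with $\Delta=\rho^{-1}\partial_\rho(\rho r^{-2}\partial_\rho)$, shows that $(a,q)=(\mathcal A,\mathcal G)$ solves \eqref{odd}. Taking $Z=J$, we have
\begin{equation}\label{closed}
\Phi_\pm=\mathcal A+\frac{n_\pm}{2\mu}\,\mathcal G\qquad(m=0).
\end{equation}

We now show that the same functions solve the even problem, following the covariant method used for black holes in Ref.~\cite{COS}. Put $V_A=h_{AB}\nabla^Br$. Any trace-free $h_{AB}$ on our two-dimensional space satisfies
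\begin{equation}\label{ids}
\begin{gathered}
\nabla^AV_A=D^A\nabla_Ar,\qquad \epsilon^{AB}\nabla_AV_B=\epsilon^{AB}(\nabla_Ar)D_B,\qquad fh_{AB}=2[V_A\nabla_Br]^{\tf},\\
2[\delta\Gamma^C_{AB}\nabla_Cr]^{\tf}=[\nabla_AV_B-D_A\nabla_Br]^{\tf}-\tfrac12f_rh_{AB}.
\end{gathered}
\end{equation}
The second identity and \eqref{eb} show that $V-r\nabla K-4\nabla\alpha/r$ has no curl. Hence
\begin{equation}\label{V}
V_A=\nabla_A\zeta+\frac4r\nabla_A\alpha+r\nabla_AK
\end{equation}
for some function $\zeta$. With \eqref{ea}, \eqref{eb} and \eqref{ids}, equations \eqref{ec} and \eqref{ed} become
\begin{align}
r\Delta\zeta+2\partial_*\zeta&=\mu^2K,\label{z1}\\
\tfrac12r\,\mathcal N h_{AB}&=\left[r\nabla_A\nabla_B(r\zeta)+4\nabla_A\nabla_B(r\alpha)\right]^{\tf},\qquad \mathcal N=\mu^2+\frac3r-\frac4{r^2}.\label{z2}
\end{align}
We contract \eqref{z2} with $\nabla^Br/r$ and use
\[
[\nabla_A\nabla_BX]^{\tf}\nabla^Br=\nabla_A\partial_*X-\tfrac12f_r\nabla_AX-\tfrac12\Delta X\,\nabla_Ar .
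\]
By \eqref{ea}, \eqref{V} and \eqref{z1}, the result is the gradient of
\begin{equation}\label{z3}
r\mathcal NK+\mu^2\left(\zeta+\frac{4\alpha}r\right)=2r\partial_*\zeta+8\partial_*\alpha .
\end{equation}
The constant of integration has been absorbed in $\zeta$. Eliminating $K$ with \eqref{ea}, we can write \eqref{z1} and \eqref{z3} as
\[
8\partial_*\begin{pmatrix}\alpha\\\zeta\end{pmatrix}=\begin{pmatrix}3&1\\4\mu^2&0\end{pmatrix}(r^2\Delta+\mu^2)\begin{pmatrix}\alpha\\\zeta\end{pmatrix}-4r\Delta\begin{pmatrix}\alpha\\\zeta\end{pmatrix}.
\]
The constant matrix has the eigenvector $(1,-n)$ with eigenvalue $\bar n$. For each root we therefore have $\zeta=-n\alpha$ and
\begin{equation}\label{zer}
8(\partial_*-T)\alpha=\left(\bar n-\frac4r\right)r^2\Delta\alpha,\qquad T\equiv\frac{\mu^2\bar n}8 .
\end{equation}

This equation is solved by a transformation of Chandrasekhar's type \cite{Chandra}. Let $\Phi$ solve \eqref{master}, and set $y_1=(\bar n-4/r)\Phi/8$ and $y_2=f\Phi/r^2$. Direct differentiation gives
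\[
f\Delta y_1-(\partial_*-T)y_2=\frac f{8r^2}\left(\bar n-\frac4r\right)\left(\mathcal L-\frac nr\right)\Phi=0 .
\]
Define $\alpha=(\partial_*+T)y_1-y_2$. Since $f\Delta=\partial_*^2-s^2$, the last identity says that $(\partial_*-T)\alpha=(s^2-T^2)y_1$. Applying $\partial_*+T$ gives $r^2\Delta\alpha=(s^2-T^2)\Phi$. These two relations imply \eqref{zer}. The two even solutions are thus
\begin{equation}\label{evensol}
\alpha=\frac18\left(\bar n-\frac4r\right)(\partial_*+T)\Phi-\frac{f\Phi}{2r^2},\qquad \zeta=-n\alpha,\qquad K=\mu^2\alpha+(s^2-T^2)\Phi,
\end{equation}
with $h_{AB}$ determined by \eqref{V}. In particular, $H=(\zeta'+4\alpha'/r+rK')/r'$.

Let us check that \eqref{evensol} solves the original equations. The curl part of \eqref{eb} holds by \eqref{V}. Its divergence part is $r\Delta K+\Delta\zeta+4\Delta\alpha/r=0$, which reduces to \eqref{master}. The steps leading to \eqref{z1} and \eqref{z3} can then be reversed, so \eqref{ec} and \eqref{ed} hold. The tensor $h_{AB}$ is smooth off the axis by \eqref{V}, and on the axis by \eqref{z2} if $\mu\ne1$.

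Near the axis $\alpha\simeq(\bar n-4)(s+T)x^s/8$, which vanishes only for $\mu=1$ or $T=-s$. This excludes at most two values of $\mu$ for each $m$. At all other values, \eqref{zer} has exponents $\pm s$ on the axis and only regular singular points, so \eqref{evensol} gives all smooth solutions.

It remains to match to the exterior. There we collect the photon and graviton amplitudes in a column,
\[
\psi=(a,q)^{\rm T}\quad\text{(odd)},\qquad \psi=(2p\alpha,K)^{\rm T}\quad\text{(even)}.
\]
Far from the axis the odd wave has electric field $p|a|/r_0$ and strain $2|q|/r_0$. The even wave has magnetic field $p^2|\alpha|$ and strain $|K|$. The mean fluxes are $(\text{field})^2/8\pi$ and $p^2(\text{strain})^2/32\pi$. So in each polarization, equal components of $\psi$ carry equal power. The exterior solution is
\[
\psi=\mathsf h^*\psi_{\rm in}+\mathsf h\,\psi_{\rm out},\qquad \mathsf h=H^{(1)}_{|m|/\sigma}(p\ell).
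\]

Let $U$ and $U'$ be the real $2\times2$ matrices whose columns are $\psi_e$ and $\psi_e'$ for the two roots $n_\pm$. They are given by \eqref{master} and \eqref{oddj} in the odd case, and by \eqref{evensol} and \eqref{evenj} in the even case. Put $\beta=\mathsf h'/\mathsf h$ at the wall. For an interior solution with coefficient vector $\mathbf c$, matching gives
\[
(U'-\beta U)\mathbf c=(\beta^*-\beta)\mathsf h^*\psi_{\rm in},\qquad (U'-\beta^*U)\mathbf c=(\beta-\beta^*)\mathsf h\,\psi_{\rm out}.
\]
Therefore $\psi_{\rm out}=S\psi_{\rm in}$, with
\begin{equation}\label{S}
S=-\frac{\mathsf h^*}{\mathsf h}\,(U'-\beta^*U)(U'-\beta U)^{-1}.
\end{equation}
For an incident GW, the ratio of outgoing electromagnetic power to incoming power is
\begin{equation}\label{P}
P_{g\to\gamma}=|S_{12}|^2=\frac{4(\im\beta)^2\,(U_{11}U'_{12}-U_{12}U'_{11})^2}{|\det(U'-\beta U)|^2}.
\end{equation}
In the odd case, with $X_\pm(y)=\Phi_\pm'+(y-\beta)\Phi_\pm$ evaluated at the wall, this is
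\begin{equation}\label{Podd}
P^{\rm odd}_{g\to\gamma}=\frac{16\mu^2(\im\beta)^2\,(\Phi_+\Phi_-'-\Phi_-\Phi_+')^2}{\left|n_+X_-(\lambda)X_+(u_0)-n_-X_+(\lambda)X_-(u_0)\right|^2}.
\end{equation}
By \eqref{closed}, both polarizations involve only Bessel and algebraic functions when $m=0$.

The odd result holds for every $\mu>0$. Indeed, $M$ is real and symmetric, so the flux $Y\im(\psi^\dagger\psi')$ is constant in each region. It is continuous by \eqref{oddj} and vanishes on the axis. Hence $|\psi_{\rm in}|=|\psi_{\rm out}|$. A solution with no incoming wave then vanishes outside, and so also inside. Thus $U'-\beta U$ is invertible and $S$ is unitary.

The even result holds, for each $m$, outside a discrete set of $\mu$. Besides the two values above, we must avoid $p^2=\nu^2$, the zeros of the coefficient of $\eta$ in the last line of \eqref{evenj}, and the zeros of $\det(U'-\beta U)$. These quantities are meromorphic in $\mu$ along the positive axis. We shall see that they do not vanish at large $\mu$, so their zeros are isolated.

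\section{Energy flux and conversion probability}\label{s4}

Let us first follow the conversion inside the field, which is the question studied in Ref.~\cite{Ejlli}. In the odd polarization $a$ is gauge invariant, and the radial Poynting flux of the wave is proportional to $Y\im(a^*a')$. Take $m=0$ and $Z=H^{(1)}$ in \eqref{bessel}. Since $M$ commutes with the system \eqref{odd}, applying $M/2\mu$ to $(\mathcal A,\mathcal G)$ gives another solution,
\[
(a,q)=\left(\mathcal G,\ \mathcal A+\frac3{2\mu}\mathcal G\right).
\]
Here $\rho\,\partial_\rho a\to0$ on the axis, so this is the outgoing wave of a gravitational line source that carries no electric current. Using \eqref{dbessel} and $\im(Z_0^*Z_1)=-2/(\pi\mu\rho)$, we find
\[
Y\im(\mathcal G^*\mathcal G')=\frac2\pi\,\frac{\rho^2}{r^2}\left(1-\frac2{\mu^2r^2}\right).
\]
The total flux is constant, and its limit on the axis is $2/\pi$. The electromagnetic share of the flux is therefore, exactly,
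\begin{equation}\label{local}
P(\rho)=\sin^2\theta(\rho)\left(1-\frac{2B^2}{(\omega^2-k^2)\left(1+B^2\rho^2/4\right)^2}\right).
\end{equation}
The first factor is the result of geometric optics. The second contains the whole correction to it, at any frequency. At very low frequency it can be negative, which means that electromagnetic energy flows inward while the total flows outward.

Next we consider scattering by the solenoid as $\mu\to\infty$ at fixed $m$ and $\rho_0$. The function $\Psi=\Phi/r$ obeys
\[
\Psi_{\rho\rho}+\frac{\Psi_\rho}\rho+\left(\mu^2-\frac{n+1}r+\frac6{r^2}-\frac{m^2r^4}{\rho^2}\right)\Psi=0 .
\]
We make the Liouville transformation to the variable $\int_0^\rho(\mu^2-n_\pm/r)^{1/2}d\rho=\mu\rho\mp\theta+O(1/\mu)$. This gives Bessel's equation of order $|m|$, with a perturbation of size $O(\mu^{-2})$ on an interval of length $O(\mu)$. The standard Volterra estimate \cite{Olver} then gives at the wall, after a real rescaling of $\Phi_\pm$,
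\begin{equation}\label{asym}
\Phi_\pm=\cos(\xi\mp\theta_0)+O(1/\mu),\qquad \Phi_\pm'=-p\sin(\xi\mp\theta_0)+O(1),\qquad \xi=\mu\rho_0-\frac{|m|\pi}2-\frac\pi4 .
\end{equation}
Also $\beta=ip+O(1)$ and $n_\pm=\pm2\mu+O(1)$. Let $L=\lambda/p$ stay bounded, with $\lambda$ bounded away from the lower limit in \eqref{range}. Substitution in \eqref{Podd} gives
\begin{equation}\label{airy}
P^{\rm odd}_{g\to\gamma}=\frac{\sin^22\theta_0}{\left|1+\frac{iL}2\left(1+e^{2i\xi}\cos2\theta_0\right)\right|^2}+O(1/\mu).
\end{equation}
At fixed $\lambda$ we have $L\to0$, and the probability tends to $\sin^22\theta_0$.

The even polarization has the same limit at fixed $\lambda$. By \eqref{evensol}, $\alpha$ can be normalized so that it obeys \eqref{asym}. Equations \eqref{z3} and \eqref{z2} give $K=n\alpha/r+O(1)$ and $H=K+O(1)$. Equation \eqref{V} gives $K'-uH=(n-4/r)\alpha'/r$. In the last line of \eqref{evenj} the coefficient of $\eta$ tends to $2(u_0+v_0-v_e)>0$, so $\eta=O(1)$. The other lines then give
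\[
r_0\psi_e=(2\mu,n)^{\rm T}\alpha+O(1),\qquad r_0\psi_e'=(2\mu,n)^{\rm T}\alpha'+O(\mu).
\]
These are the leading odd data, up to a common factor. In particular, the determinant in \eqref{P} is nonzero at large $\mu$. For both polarizations,
\begin{equation}\label{limit}
P_{g\to\gamma}=\sin^2\!\left(4\arctan\frac{B\rho_0}2\right)+O(1/\mu).
\end{equation}
For $B\rho_0\ll1$ the angle is $\kappa\bar Bd/2$, where $d=2\rho_0$ is the diameter. This is the usual flat-space result \cite{RS,Ejlli}, obtained here without imposing the TT gauge.

In flat space the mixing angle can be arbitrarily large. Here \eqref{range} gives
\begin{equation}\label{bound}
2\theta_0<\frac{2\pi}3 .
\end{equation}
This bound does not depend on our model of the wall. For any metric of the form \eqref{bg}, with total energy density $\varepsilon$ and azimuthal pressure $p_\phi$, the Einstein equations imply
\[
\left\{R^2Y(v-u)\right\}'=-8\pi R^2Y(\varepsilon+p_\phi).
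\]
The quantity in braces is positive in a flat open exterior. If the winding obeys the null energy condition, it is then positive everywhere. In the Bonnor--Melvin core $v>u$ means $x<1/3$, which is \eqref{bound}. Our solenoids approach the bound as $\lambda\to\infty$, so it is sharp. Thus a short wave can be fully converted in one crossing of the core, at $\theta_0=\pi/4$, but it cannot complete an oscillation.

Finally, complete conversion does not need a strong field. Fix $m$ and any $\theta_0\in(0,\pi/3)$ other than $\pi/4$. Then there are infinitely many pairs $(\mu_j,\lambda_j)$ for which
\begin{equation}\label{one}
P^{\rm odd}_{g\to\gamma}=1\quad\text{exactly},\qquad\text{with}\quad\mu_j\to\infty,\quad\frac{\lambda_jr_0}{\mu_j}\to2|\cot2\theta_0| .
\end{equation}
To prove this, note that by unitarity it is enough to find zeros of $S_{11}$. By \eqref{S}, these are the zeros of the determinant whose first row is that of $U'-\beta^*U$ and whose second row is that of $U'-\beta U$. For $L$ in a compact subset of $(0,\infty)$, \eqref{asym} shows that this determinant is a nonzero multiple of
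\[
e^{-2i\xi}+\left(1+\frac{2i}L\right)\cos2\theta_0+O(1/\mu).
\]
The error is uniform in $L$ and continuous in $(\xi,L)$. Since $0<|\cos2\theta_0|<1$, the leading term has a zero at $L=2|\cot2\theta_0|$ in every interval of $\xi$ of length $\pi$. This zero is the transversal crossing of the unit circle with a vertical line, so it has degree $\pm1$. It therefore survives the error term for all large $\mu$. The corresponding $\lambda=Lp$ is large and satisfies \eqref{range}, which proves \eqref{one}.

This is the familiar critical coupling of a resonator, with the emission of gravitons as the second loss channel. It cannot be seen at first order in $B$. It is not a practical proposal: for $1$~T and $\rho_0=1$~m one has $\theta_0\simeq3\times10^{-19}$, and the wall would have to be lossless with $\lambda/p\simeq1/\theta_0$.

\section{Conclusions}\label{s5}

I have solved graviton-photon mixing for a solenoid in general relativity, including the curvature produced by the field and the motion and currents of the wall. The scattering matrix \eqref{S} holds for all partial waves and for every field strength compatible with an open exterior. It holds at every frequency in the odd polarization, and outside a discrete set of frequencies in the even one. The solution covers both transparent and conducting walls, so it also describes a cylindrical cavity, a geometry left untreated in Ref.~\cite{Ejlli}. The flat-space probability is recovered for weak fields and short waves. Beyond that limit the solution gives the local flux \eqref{local}, the bound \eqref{bound} and the complete conversion \eqref{one}.

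The solenoid is infinitely long, and the waves are linear. Its interior is empty, so the bulk polarization tensor allowed in Ref.~\cite{Ejlli} is not included. I have considered real frequencies only and make no claim about the stability of the wall.

\end{document}
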